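\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RP}{{\bf RP}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\g}{\gamma}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imm}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Legendrian chords, graded rulings and four flattening points of Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Ovsienko and Tabachnikov \cite{OT} showed that Ghys' theorem on the zeroes of the Schwarzian derivative is a statement of contact geometry: {\it a closed Legendrian curve in $\RP^3$ has at least four flattening points if, for a pair of symplectically orthogonal skew lines, it projects diffeomorphically on each line from the other}. Some hypothesis is necessary, since there are closed Legendrian curves with no flattening points at all (see \cite{AT}). We replace the hypothesis on projections by a topological one, and show that the latter is also necessary.

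Flattening points of a Legendrian curve are the vertices of its front on the sphere. The strongest earlier result that we know is the theorem of Chekanov and Pushkar \cite{CP}, conjectured by Arnold \cite{A1}: {\it a plane front whose lift is Legendrian isotopic to that of a circle has at least four vertices}. Seen in $\RP^3$, it concerns one knot type, and isotopies that avoid a fixed Legendrian line. The related problem of three cusps on the sphere was solved by Guillermou \cite{Gu}. Plane curves with two vertices and no cusps were studied in \cite{Ja,KU}.

We treat all knot types, and we also let a curve pass through itself. The contact planes of $\RP^3$ form a trivial bundle, so the direction of a Legendrian curve is given by an angle $\theta$. In the trivialization of Section 1 the flattening points are the zeroes of $\dot\theta$. Along a closed curve $\theta$ increases by $2\pi r$, where $r$ is the {\it rotation number}.

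\medskip
{\bf Definition}. A double point $C(s)=C(t)$ of a closed immersed Legendrian curve is {\it forbidden} if $r=0$ and $|\theta(s)-\theta(t)|\le\pi$. A curve is {\it admissible} if it has no forbidden double points. Two curves are {\it equivalent} if they are joined by a path of admissible curves.
\medskip

In particular, Legendrian isotopic knots are equivalent. Recall that a knot is {\it stabilized} if it is obtained from another one by adding a zigzag to the front in a Darboux chart. The {\it standard unknot} lies in such a chart and has a front with two cusps and no crossings.

\begin{theorem}
An equivalence class contains a curve with fewer than 4 flattening points if and only if it contains a stabilized knot or the standard unknot. In every other class, $\dot\theta$ changes sign at least 4 times on each curve which is not a line.
\end{theorem}

The exceptional classes are few. We will see that the stabilized knots give exactly one in each Legendrian regular homotopy class, and that the standard unknot gives one more.

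The next result is a combinatorial test. For a knot $C$ with $r=0$, let $R(C)$ be the number of graded normal rulings of a component of its preimage in $S^3$ (see Section 6).

\begin{theorem}
Let $C\subset\RP^3$ be a Legendrian knot with $r=0$. Suppose that $R(C)\ge2$, or that $C$ is noncontractible and $R(C)\ge1$. Then every curve equivalent to $C$ has at least 4 flattening points.
\end{theorem}

This applies to infinitely many knot types. For the knot type considered in \cite{OT} we obtain a complete answer up to Legendrian isotopy.

\begin{theorem}
A Legendrian knot in $\RP^3$ which is Legendrian isotopic to a line has at least 4 flattening points. Any other Legendrian knot which is smoothly isotopic to a line is Legendrian isotopic to one with at most 2 flattening points.
\end{theorem}

The idea of the proof is to shorten a curve with two flattening points. We cut off an arc around one of them by a segment of a Legendrian line, and let the arc grow. Kneser's theorem on osculating circles \cite{Kn} prevents forbidden double points. The process ends either with a zigzag or with a small unknot. The segments correspond to bitangent circles of the front, a tool which goes back to \cite{HK}. A different shortening process was applied to inflection points in \cite{An}.

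\section{Legendrian curves and quaternions}

We use the quaternionic description of Legendrian curves from \cite{A2}. Curves are oriented, immersed and $C^\infty$ unless stated otherwise.

Identify $\R^4$ with the quaternions and put $\omega(p,q)=\langle ip,q\rangle$. A closed curve $C:\R/L\Z\to\RP^3$ lifts to $\g:\R\to S^3$ with $\g(s+L)=\pm\g(s)$. The sign is plus when $C$ is contractible. The curve is Legendrian when $\dot\g$ is orthogonal to $i\g$, that is,
\begin{equation}\label{ode}
\dot\g=vj\g,\qquad v=\rho e^{i\theta},\quad\rho>0 .
\end{equation}
This defines $\theta$. The complex function $v$ determines $\g$ up to right multiplication by a unit quaternion. Put $u=e^{i\theta}j$, so that $u^2=-1$ and $ui=-iu$. The Legendrian lines are the curves with constant $\theta$.

Differentiating (\ref{ode}) gives
\begin{equation}\label{cubic}
\omega(\g,\dot\g)=\omega(\g,\ddot\g)=0,\qquad
\omega(\dot\g,\ddot\g)=-\omega(\g,\dddot\g)=\rho^2\dot\theta .
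\end{equation}
As in \cite[Proposition 4.1]{OT}, it follows that $\det(\g,\dot\g,\ddot\g,\dddot\g)=\pm\rho^4\dot\theta^2$. So the flattening points are the zeroes of $\dot\theta$.

\medskip
{\bf Remark}. Admissibility does not depend on the trivialization. Two angular coordinates on a contact plane are related by a monotone homeomorphism of $\R$ taking points at distance $\pi$ to points at distance $\pi$. These homeomorphisms can be chosen continuously over $\RP^3$, or over $\R^3$, because $H^1(\,\cdot\,;\Z)=0$ for both spaces.
\medskip

Consider two curves on the sphere of unit imaginary quaternions,
$$n=\bar\g i\g,\qquad c=\bar\g u\g .$$
By (\ref{ode}),
\begin{equation}\label{nc}
\dot n=2\rho\,\bar\g iu\g,\qquad\dot c=\dot\theta\,\bar\g iu\g .
\end{equation}

\begin{lemma}\label{span}
On an interval where $\dot\theta\ne0$, the curve $c$ does not lie in a great circle.
\end{lemma}

\pf The plane spanned by $c$ and $\dot c$ has the unit normal $n$, and $\dot n\ne0$. \fin

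The next lemma is the form of Kneser's theorem that we need.

\begin{lemma}\label{kneser}
Let $\theta$ be monotone and nonconstant on $[a,b]$, and let $C(a)$ and $C(b)$ lie on a Legendrian line with angle $\vfi$. Then some number from $\vfi+\pi\Z$ lies strictly between $\theta(a)$ and $\theta(b)$.
\end{lemma}

\pf Suppose not. After adding a multiple of $\pi$ to $\vfi$ we have $0\le\theta-\vfi\le\pi$ on $[a,b]$. Let $w=e^{i\vfi}j$. Since $\g(b)=\exp(\lambda w)\g(a)$ for some $\lambda$, the quaternion $\bar\g w\g$ has the same value $p$ at $a$ and at $b$. The spherical distances from $p$ to $c(a)$ and $c(b)$ are $\theta(a)-\vfi$ and $\theta(b)-\vfi$. So the distance from $c(a)$ to $c(b)$ is at least $|\theta(b)-\theta(a)|$. By (\ref{nc}) this is the length of $c$ on $[a,b]$. Hence $c$ is a shortest path, contrary to Lemma \ref{span}. \fin

We will also use affine charts. Given $\g_0\in S^3$ and $w=e^{i\vfi}j$, {\it the chart} $(\g_0,\vfi)$ is
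$$(x,y,z)\mapsto\big[\big(1+xw+y\,iw+(2z-xy)i\big)\g_0\big]\in\RP^3 .$$
In it the contact structure is $dz=y\,dx$, and the $x$-axis is the Legendrian line through $[\g_0]$ with angle $\vfi$. At the origin, the direction with angle $\theta$ is $(\cos(\theta-\vfi),\sin(\theta-\vfi),0)$. By (\ref{cubic}),
\begin{equation}\label{chart}
\dot x\ddot y-\dot y\ddot x=(\hbox{a positive function})\cdot\dot\theta .
\end{equation}
Thus the flattening points are the inflections of the $(x,y)$-projection. The $(x,z)$-projection is the front, and $y$ is its slope.

\section{Rounding of corners}

A {\it broken curve} is a closed solution of (\ref{ode}) with piecewise smooth $v$, such that the one-sided limits of $\rho$ are positive and the jumps of $\theta$ lie in $(-\pi,\pi)$. At a corner we let $\theta$ take all values in the closed interval between its two limits. A broken curve with $r=0$ is admissible if $|\theta(s)-\theta(t)|>\pi$, for all these values, at each double point.

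Let $N_\delta(v)$ be the set of piecewise continuous $L$-periodic functions $v_1$ such that, for each $s$, the value $v_1(s)$ is within $\delta$ of the convex hull of $\{v(t):|t-s|\le\delta\}$. This set is convex, and it shrinks to $v$ in $L^1$ as $\delta\to0$. A {\it $\delta$-rounding} is a smooth closed Legendrian curve whose function $v_1$ belongs to $N_\delta(v)$.

\begin{lemma}\label{round}
Let $C$ be an admissible broken curve with $r=0$ and with $\dot\theta\ne0$ on some interval.

(a) For every $v_1$ sufficiently $L^1$-close to $v$ there is a smooth positive function $\sigma$ such that $\sigma v_1$ defines a closed curve. It depends continuously on $v_1$, and $\sigma=1$ if $v_1$ already defines a closed curve.

(b) There exist $\delta$-roundings for every $\delta>0$. For small $\delta$ they are all admissible and equivalent to each other.
\end{lemma}

\pf (a) Let $M(v)=\g(L)$, where $\g$ solves (\ref{ode}) with $\g(0)=1$. This is a smooth map from $L^1$ to $S^3$, and the curve is closed when $M=\pm1$. For a real function $f$,
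$$\frac d{d\eps}\Big|_{\eps=0}M\big((1+\eps f)v\big)=M(v)\int_0^Lf\rho\,c\,ds .$$
By Lemma \ref{span} there are smooth periodic $f_1,f_2,f_3$ for which the three integrals are linearly independent. Put $\sigma=1+\sum\eps_kf_k$ and solve $M(\sigma v_1)=M(v)$ by the implicit function theorem.

(b) To obtain a rounding, mollify $v$ and apply (a).

For small $\delta$, the values of $v$ on any interval $[s-\delta,s+\delta]$ lie in a sector whose angle is bounded away from $\pi$. Hence a smooth $v_1\in N_\delta(v)$ does not vanish, and its argument $\theta_1(s)$ can be chosen within $o(1)$ of the range of $\theta$ on this interval. In particular, the roundings have $r=0$.

Suppose that $\delta_k$-roundings $\g_k$ have forbidden double points $(s_k,t_k)$, with $\delta_k\to0$. We may assume that $\g_k(0)=\g(0)$, so that $\g_k\to\g$ uniformly, and that $(s_k,t_k)\to(s,t)$. If $s\ne t$ in $\R/L\Z$, then $(s,t)$ is a forbidden double point of $C$. If $s=t$, consider a small fixed neighborhood of $s$. There, for large $k$, all velocities $\dot\g_k$ lie in one open half-space of $\R^4$, and $\g_k$ stays near $\g(s)$. So the rounding is injective on this neighborhood. Both cases are impossible.

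Finally, join the functions $v_0,v_1$ of two $\delta$-roundings by a segment in $N_\delta(v)$ and apply (a) along it. We get a path of $\delta'$-roundings, where $\delta'\to0$ as $\delta\to0$. The initial points are matched by a path of right multiplications. \fin

So such a broken curve has a well defined equivalence class, which is the usual one if the curve is smooth. Moreover, $v_1\in N_\delta(v)$ implies $N_\eps(v_1)\subset N_{\delta+\eps}(v)$. Therefore {\it the class does not change when $C$ is replaced by another such broken curve with $v_1\in N_\delta(v)$ and $\delta$ small}.

\begin{lemma}\label{morse}
Let $C$ be an admissible curve with $r=0$. Suppose that $\dot\theta$ is not identically zero and changes sign fewer than 4 times. Then $C$ is equivalent to a knot on which $\theta$ has exactly two critical points, both nondegenerate.
\end{lemma}

\pf The function $\theta$ is monotone on both arcs between a global minimum and a global maximum. So it is a uniform limit of Morse functions $\theta_1$ with two critical points. Apply Lemma \ref{round} to $v_1=\rho e^{i\theta_1}$. The factor $\sigma$ does not change the angle, and we get an equivalent curve with angle $\theta_1$. A generic $C^\infty$-small Legendrian perturbation makes it embedded. \fin

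\section{Chords of a knot with two flattening points}

In this section and the next, $C$ is a knot as in the conclusion of Lemma \ref{morse}, parametrized so that $\rho=1$. Let $\theta$ have its minimum at $0$, and its maximum at $A<0$ and at $B=A+L>0$.

For $0<b-a<L$ put $q=\g(b)\g(a)^{-1}$ and
$$g(a,b)=\omega(\g(a),\g(b))=\langle i,q\rangle .$$
Since $C$ is embedded, $q\ne\pm1$. If $g(a,b)=0$, then
$$q=\cos\lambda+w\sin\lambda,\qquad w=e^{i\vfi}j,$$
for unique $\lambda\in(0,\pi)$ and $\vfi\in\R/2\pi\Z$. The {\it chord} from $C(a)$ to $C(b)$ is the Legendrian segment $\exp(tw)\g(a)$, $0\le t\le\lambda$. It is embedded in $\RP^3$. Its angles with the curve are
$$\alpha=\theta(a)-\vfi,\qquad\beta=\theta(b)-\vfi .$$
We have $dq=u(b)q\,db-q\,u(a)\,da$. Its $i$-component gives, at a zero of $g$,
\begin{equation}\label{dg}
dg=-\sin\lambda\,(\sin\alpha\,da+\sin\beta\,db).
\end{equation}
Its $iw$-component gives, along a curve of zeroes of $g$,
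\begin{equation}\label{dphi}
d\vfi=\cot\lambda\,(\sin\beta\,db-\sin\alpha\,da).
\end{equation}

\begin{lemma}\label{short}
Let $s_0$ be a critical point of $\theta$. Near $(s_0,s_0)$ the zeroes of $g$ with $a<b$ form one arc, parametrized by $h=b-a$. On it $a+b=2s_0+O(h^2)$, $\lambda/h\to1$ as $h\to0$, and both $\alpha$ and $\beta$ equal
$$\ddot\theta(s_0)h^2/12+O(h^3)\pmod{2\pi}.$$
\end{lemma}

\pf By (\ref{cubic}), $g=(b-a)^3G(a,b)$, where $G$ is smooth and symmetric and $G(s,s)=-\dot\theta(s)/6$. Since $\ddot\theta(s_0)\ne0$, the equation $G=0$ defines $a+b$ as a smooth even function of $h$.

Put $\vartheta=\theta-\theta(s_0)$; this is $O(h^2)$ on $[a,b]$. Write $\g(s)\g(a)^{-1}=P+Q\,u(s_0)$ with complex $P,Q$. Then
$$\dot P=-e^{i\vartheta}\bar Q,\qquad\dot Q=e^{i\vartheta}\bar P,\qquad P(a)=1,\quad Q(a)=0 .$$
On $[a,b]$ we obtain successively $Q=O(h)$, $P=1+O(h^2)$, $\Imm Q=O(h^3)$ and $\Imm P=O(h^4)$. So $Q(b)$ has real part $h+O(h^3)$ and imaginary part $\int_a^b\vartheta\,ds+O(h^5)$. Hence $\lambda/h\to1$, and
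$$\vfi-\theta(s_0)=\arg Q(b)=\ddot\theta(s_0)h^2/24+O(h^3).$$
It remains to note that $\vartheta(a)$ and $\vartheta(b)$ equal $\ddot\theta(s_0)h^2/8+O(h^3)$. \fin

Start with the short chords at the minimum, choosing $\vfi\in\R$ so that $\alpha$ and $\beta$ are small and positive. Continue this family as long as
\begin{equation}\label{range}
A<a<0<b<B,\qquad0<\alpha<\pi,\qquad0<\beta<\pi .
\end{equation}
By (\ref{dg}) it is smoothly parametrized by $h=b-a$, and
\begin{equation}\label{ab}
\frac{da}{dh}=-\frac{\sin\beta}{\sin\alpha+\sin\beta}<0,\qquad
\frac{db}{dh}=\frac{\sin\alpha}{\sin\alpha+\sin\beta}>0 .
\end{equation}
Let $(0,h_*)$ be the maximal interval of existence. As $h\to h_*$, the endpoints have limits $a_*<0<b_*$.

\begin{lemma}\label{end}
One of the following holds:

(i) $a_*=A$ and $b_*=B$;

(ii) $A<a_*$, $b_*<B$, and at least one of $\alpha,\beta$ tends to $\pi$.
\end{lemma}

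\pf Suppose that (i) fails. Then $C(a_*)\ne C(b_*)$, so the chords converge to a chord with $0<\lambda_*<\pi$ and with angles $\alpha_*,\beta_*\in[0,\pi]$.

If $a_*=A$, then $b_*<B$, and the limiting line passes through $C(b_*)$ and $C(B)=C(A)$. At these points $\theta-\vfi_*$ equals $\beta_*$ and $\alpha_*$, because $\theta(B)=\theta(A)$. This contradicts Lemma \ref{kneser} on $[b_*,B]$. In the same way $b_*\ne B$.

By (\ref{dphi}) and (\ref{ab}), near $h_*$
$$\Big|\frac{d\vfi}{dh}\Big|=2|\cot\lambda|\,\frac{\sin\alpha\sin\beta}{\sin\alpha+\sin\beta}\le K\min(\alpha,\beta)$$
with a constant $K$. Both $\theta(a)$ and $\theta(b)$ increase with $h$. Therefore $d\alpha/dh\ge-K\alpha$ and $d\beta/dh\ge-K\beta$, and so $\alpha_*,\beta_*>0$. If both were less than $\pi$, the limiting chord would satisfy (\ref{range}), and the family would extend by (\ref{dg}). \fin

Let $C_h$ be the broken curve obtained from $C$ by replacing the arc $[a,b]$ with its chord. Its function $v$ equals $(\lambda/h)e^{i\vfi}$ on $[a,b]$ and $e^{i\theta}$ elsewhere. The angle jumps by $-\alpha$ and by $\beta$, and $r=0$.

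\begin{proposition}\label{cut}
For $0<h<h_*$ the curve $C_h$ is admissible and equivalent to $C$.
\end{proposition}

\pf The knot and the chord are embedded. So at a double point of $C_h$ an interior point of the chord coincides with $C(s)$, where $s\in[A,a)$ or $s\in(b,B]$. In the second case Lemma \ref{kneser} gives a multiple of $\pi$ strictly between $\beta>0$ and $\theta(s)-\vfi>\beta$. Hence $\theta(s)-\vfi>\pi$. The first case is the same with $\alpha$ in place of $\beta$. Thus $C_h$ is admissible.

Put $C_0=C$. Given $h_0\in[0,h_*)$ and $\delta>0$, the function $v$ of $C_h$ lies in the set $N_\delta$ of $C_{h_0}$ for all $h$ near $h_0$. For $h_0=0$ this follows from Lemma \ref{short}. By Section 2 the class of $C_h$ is locally constant on $[0,h_*)$, hence constant. \fin

\section{The end of the family: an unknot or a zigzag}

We will meet corners at which, in a Darboux chart, $\dot x$ changes sign. Round such a corner in the $(x,y)$-plane by a small arc with one vertical tangent. Then restore $\int y\,dx$ by a $C^1$-small change of an adjacent arc. Suitably parametrized, the result is a $\delta$-rounding with $\delta$ as small as we wish. The front acquires an ordinary cusp. It acquires no crossings nearby, since there the two edges have different slopes over each $x$.

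\begin{lemma}\label{unknot}
In case (i), $C$ is equivalent to the standard unknot.
\end{lemma}

\pf Let $h$ be close to $h_*=L$. Then $(b,a+L)$ is a zero of $g$ close to $(B,B)$. By Lemma \ref{short} there is a short chord from $C(b)$ to $C(a)$, and its angle $\psi$ is such that $\theta(b)-\psi$ is small and negative. It lies on the same line as our chord from $C(a)$ to $C(b)$, so $\vfi\equiv\psi\pmod\pi$. Since $0<\beta<\pi$, we must have $\vfi\equiv\psi+\pi\pmod{2\pi}$. Our chord is therefore the short chord traversed backwards, and $C_h$ consists of this chord and the short arc $[b,a+L]$.

In the chart $(\g(b),\psi)$ the chord is a segment $[0,x_1]$ of the $x$-axis. The arc is given by $z=f(x)$, $y=f'(x)$, where $f$ and $f'$ vanish at $0$ and at $x_1$. As $h\to L$, the charts converge to the chart $(\g(B),\theta(B))$. The zero of $\dot\theta$ at $B$ is simple, so (\ref{chart}) shows that $f''''\ne0$ on $[0,x_1]$ for $h$ close to $L$. By Rolle's theorem $f$ has no zeroes in $(0,x_1)$. After rounding, the front of $C_h$ has two cusps and no crossings. Now apply Proposition \ref{cut}. \fin

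\begin{lemma}\label{zigzag}
In case (ii), $C$ is equivalent to a stabilized knot.
\end{lemma}

\pf Reversing the orientation interchanges $\alpha$ and $\beta$, so assume that $\beta\to\pi$. Use the charts $(\g(b),\vfi)$, which converge as $h\to h_*$. The knot and the limiting chord are embedded. So in a fixed neighborhood of the origin $C_h$ consists of two arcs only. One is the chord, which arrives along the negative $x$-axis. The other is the outgoing arc of $C$, given by $y=f_h(x)$, $x\le0$. Here
$$f_h(0)=0,\qquad f_h'(0)=\tan\beta=-\eps,\qquad\eps\to+0 .$$
The functions $f_h$ converge with all derivatives. Since $\dot\theta(b_*)>0$ and $\dot x<0$, formula (\ref{chart}) gives $f_h''(0)\to-2\kappa$ with $\kappa>0$.

Make the contact rescaling
$$x=\frac\eps\kappa X,\qquad y=\frac{\eps^2}\kappa Y,\qquad z=\frac{\eps^3}{\kappa^2}Z .$$
As $h\to h_*$, the neighborhood exhausts $\R^3$. The two arcs converge smoothly on compact sets to the Legendrian arcs issuing from the origin with
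$$Y=0\qquad\hbox{and}\qquad Y=-X-X^2,\qquad X\le0 .$$
Pass to the Darboux coordinates
$$\xi=Y-X,\qquad\eta=X,\qquad\zeta=XY-X^2/2-Z,$$
for which $d\zeta-\eta\,d\xi=-(dZ-Y\,dX)$. The $(\xi,\zeta)$-front of the limit has three consecutive edges, with slopes
$$\begin{array}{ll}
\eta_1=-\xi,&\xi\ge0,\\
\eta_2=-1+\sqrt{1-\xi},\quad&0\le\xi\le1,\\
\eta_3=-1-\sqrt{1-\xi},&\xi\le1 .
\end{array}$$
The first two meet at the corner, over $\xi=0$. The last two meet at an ordinary cusp, over $\xi=1$. For $0<\xi<1$ we have $\eta_2>\eta_1$ and $\eta_2>\eta_3$. So the first edge lies below the second over $(0,1]$, and the third lies above the second over $[0,1)$.

Thus over $-1\le\xi\le2$ the front is a zigzag without crossings. This remains true for $h$ close to $h_*$, and after rounding. Remove the double points of the rounded curve, if any, by a small perturbation. The result is a stabilized knot, and it is equivalent to $C$ by Proposition \ref{cut}. \fin

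\section{Curves with few flattening points}

We use the following standard facts. By Gromov's $h$-principle \cite{EM}, two closed Legendrian curves in $\RP^3$ are regularly homotopic through Legendrian curves if and only if they have the same class in $\pi_1$ and the same $r$. The two stabilizations $S_\pm$ change $r$ by $\pm1$. Up to Legendrian isotopy they commute and do not depend on where the zigzag is placed. In the $(x,y)$-projection they add a small kink, turning to the left or to the right. See \cite{FT,Et}.

\begin{lemma}\label{loose}
Regularly homotopic stabilized knots are equivalent.
\end{lemma}

\pf If $r\ne0$, every curve is admissible. Let $r=0$.

First let $K_0,K_1$ be regularly homotopic knots with rotation number $-1$. A generic homotopy between them passes through finitely many double points, each with two distinct tangent lines. Such a point divides the curve into two loops. The increments of $\theta$ along the loops are not multiples of $\pi$, and their sum is $-2\pi$. So one of them is less than $-\pi$. Before passing through the double point, slide the zigzag to the other loop. On the stabilized curve this double point is then not forbidden. Hence $S_+K_0$ and $S_+K_1$ are equivalent. The same argument applies to $S_-$ and rotation number $1$.

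Now fix a knot $K$ with $r=0$ in the given homotopy class. By the above, every stabilized knot regularly homotopic to $K$ is equivalent to $S_+S_-K$ or to $S_-S_+K$. These two knots are Legendrian isotopic. \fin

{\bf Example}. For positive integers $k\ne l$ let
\begin{equation}\label{torus}
\g(t)=\frac{\sqrt l\,e^{ikt}+\sqrt k\,e^{-ilt}j}{\sqrt{k+l}} .
\end{equation}
This curve satisfies (\ref{ode}) with $v=-i\sqrt{kl}\,e^{i(k-l)t}$, so it has no flattening points. On $[0,2\pi]$ it gives a contractible curve with $r=k-l$. For odd $k$ and $l$, on $[0,\pi]$ it gives a noncontractible curve with $r=(k-l)/2$. So every regular homotopy class with $r\ne0$ contains a curve without flattening points and, after a perturbation, such a knot.

\begin{lemma}\label{kinks}
If a knot has no flattening points, then each of its iterated stabilizations is Legendrian isotopic to a knot with at most two.
\end{lemma}

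\pf Take a small arc of the $(x,y)$-projection in an affine chart. Say it turns to the left. Small left-turning kinks can be inserted in it without creating inflections (compare \cite{AT}). If right-turning kinks are needed, first make a small right-turning dent. This creates two inflections. Then insert all these kinks in the dent. The change of $\int y\,dx$ is arbitrarily small, and we compensate it by a $C^2$-small perturbation of a neighboring arc. \fin

\noindent{\bf Proof of Theorem 1}. A class with $r\ne0$ is a whole regular homotopy class. It contains a stabilized knot, and also a curve without flattening points.

Let $r=0$. Suppose that the class contains a curve, not a line, on which $\dot\theta$ changes sign fewer than 4 times. This covers every curve with fewer than 4 flattening points. By Lemmas \ref{morse}, \ref{end}, \ref{unknot} and \ref{zigzag}, the class contains the standard unknot or a stabilized knot.

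Conversely, let the class contain a stabilized knot. By Lemma \ref{loose} it contains $S_+K$, where $K$ is a knot from the Example with rotation number $-1$. Lemma \ref{kinks} gives a representative with at most two flattening points. Finally, the standard unknot is represented by
$$(x,y,z)=\big(\cos t,\ \sin2t,\ -\tfrac23\sin^3t\big).$$
Here $\dot x\ddot y-\dot y\ddot x=2\cos t\,(1+2\sin^2t)$ has two zeroes. \fin

\section{Graded rulings of the lift to the three-sphere}

Consider a generic front of a Legendrian knot in $(\R^3,dz-y\,dx)$ with rotation number zero. A {\it Maslov potential} assigns an integer $\mu$ to each arc between cusps, so that at every cusp the upper arc has the value greater by one.

A {\it graded normal ruling} is a set of crossings, called switches, with three properties.
\begin{itemize}
\item The two branches at a switch have equal potentials.
\item Replacing each switch by two touching paths decomposes the front into {\it eyes}. An eye is a pair of graphs running from a left cusp to a right cusp, with no other common points.
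\item At a switch, the vertical sections of the two touching eyes are nested or have disjoint interiors.
\end{itemize}
Note that the potential of the upper path of an eye exceeds that of the lower path by one.

Chekanov and Pushkar \cite{CP} proved that {\it the number of graded normal rulings is invariant under Legendrian isotopy}. It is $0$ for a stabilized knot, $1$ for the standard unknot, and $3$ for the right-handed trefoil with maximal Thurston--Bennequin number $tb$.

The complement of a point in $S^3$ is contactomorphic to $\R^3$ \cite{Ge}, and a generic path of curves misses this point. So the number of rulings is defined for knots in $S^3$. For a knot $C\subset\RP^3$ with $r=0$, we let $R(C)$ be this number for a component of the preimage of $C$. If there are two components, they are isotopic by multiplication by $e^{it}$, $0\le t\le\pi$.

\begin{lemma}\label{inv}
Equivalent knots with $r=0$ have the same $R$.
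\end{lemma}

\pf Lift a path of admissible curves to a path of closed curves in $S^3$. In the noncontractible case the period doubles, and $\g(s+L)\ne\g(s)$. So in both cases a double point of the lift covers a double point in $\RP^3$, and it satisfies $|\theta(s)-\theta(t)|>\pi$. This condition is open, so we may take the lifted path to be a generic path in $\R^3$. It consists of Legendrian isotopies and of finitely many passages through an ordinary tangency of two smooth branches $z_1(x),z_2(x)$ of the front.

Up to an additive constant, the continuous angle of the tangent of the $(x,y)$-projection is $\arctan z''-\pi\mu$. Indeed, at a cusp $z''$ tends to $+\infty$ on the upper arc and to $-\infty$ on the lower one. By the Remark in Section 1, at the tangency
$$|\arctan z_1''-\arctan z_2''-\pi(\mu_1-\mu_2)|>\pi .$$
Number the branches so that $z_1''>z_2''$. Then $\mu_1-\mu_2$ is neither $0$ nor $1$.

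On one side of the tangency the branches cross twice. These crossings are not switches, since $\mu_1\ne\mu_2$. Hence in any ruling the branches belong to different eyes. On the other side the first branch lies above the second. Again they belong to different eyes, since $\mu_1\ne\mu_2+1$. So moving the branches through each other, with the same switches, is a bijection between the rulings. \fin

\noindent{\bf Proof of Theorem 2}. A stabilized knot has a stabilized lift, so for it $R=0$. The standard unknot is contractible and has $R=1$. By Lemma \ref{inv} neither is equivalent to $C$, and Theorem 1 applies. \fin

The same values of $R$ show that the standard unknot is not equivalent to a stabilized knot. With Lemma \ref{loose}, this gives the list of exceptional classes stated after Theorem 1.

\medskip
\noindent{\bf Proof of Theorem 3}. A Legendrian line is noncontractible and has $r=0$. Its lift is a great circle. This is an unknot with $tb=-1$, and such a knot is Legendrian isotopic to the standard unknot \cite{EF}. So $R=1$, and Theorem 2 gives the first assertion.

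For the second we use a theorem of Min \cite{Mi}, which refines one of Baker and Etnyre \cite{BE}: {\it up to Legendrian isotopy, the Legendrian knots in $\RP^3$ that are smoothly isotopic to a projective line are one knot and its iterated stabilizations}. A Legendrian line has $R\ne0$, so it is that knot.

Take the curves (\ref{torus}) on $[0,\pi]$ with $(k,l)=(3,1)$ and $(1,3)$. They are knots with $r=1$ and $r=-1$. Shrinking the coefficient of the third harmonic to zero is a smooth isotopy to a line. The lift of each lies on a standard torus tangent to the Reeb field $i\g$, so $|tb|=kl=3$. The lift of a line stabilized $m$ times has $tb=-1-2m$. Hence the two knots are $S_+$ and $S_-$ of a line. They have no flattening points, and Lemma \ref{kinks} applies to all further stabilizations. \fin

{\bf Example}. The number of rulings is multiplicative under connected sum, because the two strands joining the fronts must belong to one eye. The connected sum of a line with a knot $J$ in a small ball lifts to $J\#J$. Taking for $J$ a sum of $m$ trefoils, we get noncontractible knots with $R=9^m$. So Theorem 2 applies to infinitely many classes. By (\ref{chart}), it also shows that the $(x,y)$-projection of any Legendrian knot in $\R^3$ with rotation number zero and at least two graded normal rulings has at least 4 inflection points.

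\section{Vertices of fronts and inflections of spherical curves}

The curves in Theorem 1 of \cite{OT} are projectivized graphs of homogeneous symplectomorphisms of the punctured plane. These cover diffeomorphisms of $\RP^1$. An isotopy of the diffeomorphism to the identity gives a Legendrian isotopy of the curve to a line. So that theorem, and Ghys' theorem with it, is contained in Theorem 3.

Next regard $\RP^3$ as the space of cooriented contact elements of $S^2$. Lines correspond to circles, and flattening points to vertices of fronts \cite{A2,OT}. Theorem 3 takes the following form.

\begin{corollary}
A front on the sphere whose lift is Legendrian isotopic to that of a circle has at least 4 vertices.
\end{corollary}

By stereographic projection, the four vertex theorem of \cite{CP} is the case when all fronts of the isotopy avoid one point. An ellipse shows that the number 4 cannot be increased.

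Finally, the map $\pm\g\mapsto(\bar\g i\g,\bar\g j\g)$ identifies $\RP^3$ with the unit tangent bundle of the unit sphere. A Legendrian curve becomes the immersed curve $n$ together with a parallel unit vector field along it. For $\rho=1$ the curve $n$ has speed 2, and its unit tangent $T=\bar\g iu\g$ satisfies $\dot T=-2n-\dot\theta c$. So flattening points are the inflections of $n$. Up to sign, the increment of $\theta$ along an arc is its total geodesic curvature.

A closed spherical curve of zero total geodesic curvature thus has a closed lift with $r=0$. Double points of the lift correspond to loops of the curve along which parallel transport is trivial. These are the loops whose algebraic area is a multiple of $2\pi$. The equator lifts to a line, so Theorem 2 gives an extension of Arnold's tennis ball theorem \cite{A1} to immersed curves.

\begin{corollary}
Deform the equator through closed immersed curves of zero total geodesic curvature. Suppose that no self-intersection ever cuts off a loop whose algebraic area is a multiple of $2\pi$ and whose total geodesic curvature lies in $[-\pi,\pi]$. Then the resulting curve has at least 4 inflection points.
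\end{corollary}

{\bf Remark}. Two finer questions are not settled here. We do not know whether some equivalence classes force more than 4 flattening points. Also, an exceptional class consists of many Legendrian isotopy classes, and Theorem 1 does not say that each of them contains a knot with fewer than 4 flattening points. Theorem 3 proves this for the smooth type of a line.

\end{document}
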